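\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\Dia}{\lozenge}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\some}{\langle{\uparrow}\rangle}
\newcommand{\every}{[{\uparrow}]}
\newcommand{\lang}{\mathcal L}
\newcommand{\Lml}{\lang_{\mathit{ml}}}
\newcommand{\Lck}{\lang_{\mathit{ck}}}
\newcommand{\K}{\mathcal K}
\newcommand{\Sf}{\mathcal S5}
\newcommand{\X}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Int}{\mathbb Z}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\pre}{\s{pre}}
\newcommand{\Ser}{\s{Ser}}
\newcommand{\Inf}{\s{Inf}}
\newcommand{\Start}{\s{Start}}

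\begin{document}

\title{Update Synthesis and Common Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arbitrary action model logic and arbitrary arrow update model logic quantify over finite updates of relational models. Both are decidable, and both admit {\em synthesis}: a goal formula can be turned into one update that achieves the goal wherever any update does. We determine what remains of this when {\em common knowledge} is added. Our main result is that validity becomes $\Pi^1_1$-complete, already for two agents, both on arbitrary models and on $\Sf$ models. The lower bound does not depend on the language in which the conditions of updates are written. They may be any bisimulation invariant properties involving finitely many atoms. We also locate the limit of synthesis. Every goal of epistemic logic with common knowledge can be synthesized if fixpoint conditions are allowed, and on $\Sf$ the update can be made to preserve $\Sf$. But no update language with common knowledge can synthesize all of its own goals.
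\end{abstract}

\paragraph*{Keywords:} dynamic epistemic logic, synthesis, common knowledge, undecidability

\section{Introduction}

\paragraph*{Updates}
Dynamic epistemic logic describes a change of information as a transformation of a relational model. A public announcement deletes states. Action models \cite{bms} and arrow update models \cite{kr} first make finitely many copies of each state. They then use formulas, which we call {\em conditions}, to decide which copies and which arrows remain. Copying is what lets them describe private and partly observed events.

\paragraph*{Quantification and synthesis}
Let $\some\phi$ say that some update makes $\phi$ true. Hales \cite{hales} studied this quantifier for action models. Van Ditmarsch, van der Hoek, Kooi and Kuijer \cite{aus} studied it for arrow update models. In both cases one can compute from $\phi$ a single update that works in every model where $\some\phi$ holds. The quantifier can be eliminated, and the logics are decidable and completely axiomatized. French, Hales and Tay \cite{fht} treat action models on $\K45$ and $\Sf$. Finding a theory of $\Sf$-preserving arrow updates is listed as a problem in \cite{aus}. The area is surveyed in \cite{tba}.

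\paragraph*{Common knowledge}
These results concern goals of bounded modal depth. Often, however, the purpose of communication is to establish common knowledge, or to prevent it \cite{fhmv}. There was reason to expect the theory to extend to such goals. On basic modal formulas both quantifiers agree with the refinement quantifier \cite{hales,aus}, and refinement logic remains decidable over the whole modal $\mu$-calculus \cite{rml}. One might therefore hope that a sufficiently rich language of conditions gives a decidable logic with common knowledge and synthesis. We show that, on arbitrary models and on $\Sf$, no language of conditions gives either property.

\paragraph*{Earlier undecidability results}
Quantification over {\em public} updates is undecidable even without common knowledge \cite{fvd,aaul}. With common knowledge, arbitrary arrow update logic is not recursively enumerable \cite{kuijer}, and satisfiability in arbitrary public announcement logic is $\Sigma^1_1$-hard \cite{gk}. These are the results closest to ours, and like \cite{gk} we reduce from recurring tilings. They all exploit that a public update cannot separate two modally equivalent states, so that the quantifier can test for equivalence. That test is unavailable for action models and arrow update models, which can split any state into copies with different futures. To our knowledge no undecidability result was known for these quantifiers.

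\paragraph*{Results in the paper}
\begin{enumerate}
\item With common knowledge, arbitrary action model logic and arbitrary arrow update model logic are $\Pi^1_1$-complete, on the class $\K$ of all models and on $\Sf$. The lower bound holds for every set of finite updates that includes the public announcements, whose conditions are bisimulation invariant and involve finitely many atoms each, and that preserves the class of models. For basic modal conditions, as in \cite{hales,aus}, one occurrence of the quantifier suffices (Theorem~\ref{thm.main}, Corollary~\ref{cor.main}).
\item Every goal of epistemic logic with common knowledge is synthesized by a single-pointed arrow update model with conditions in the $\mu$-calculus. On $\Sf$, this update preserves $\Sf$ (Theorem~\ref{thm.pos}).
\item One quantifier inside the goal makes synthesis impossible, even on finite models and whatever the conditions are. Hence no update language with common knowledge is closed under synthesis (Theorem~\ref{thm.neg}, Corollary~\ref{cor.neg}).
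\item On the finite models in $\K$, the quantifier still agrees with the refinement quantifier, and validity is decidable (Proposition~\ref{prop.fin}).
\end{enumerate}

\paragraph*{Overview of content}
Section~\ref{sec.logic} defines the logics. Section~\ref{sec.synth} contains the results on synthesis. Section~\ref{sec.hard} proves the main theorem and can be read directly after Section~\ref{sec.logic}. Section~\ref{sec.ref} makes the comparison with refinements.

\section{Arbitrary update logics with common knowledge}\label{sec.logic}

We fix a finite set $A$ of agents with two distinct members $a$ and $b$, and a countably infinite set $P$ of atoms.

\subsection{Structures}

A {\em model} $M=(S,R,V)$ has a set $S$ of states, a relation $R_c$ on $S$ for each agent $c$, and a set $V(p)\subseteq S$ for each atom $p$. We write $s\to_c t$ for $(s,t)\in R_c$. The class of all models is $\K$, and $\Sf$ is the class of those whose relations are equivalence relations. A state is {\em reachable} from $s$ if a path of zero or more $a$-arrows and $b$-arrows leads to it. Whenever we describe a structure by its $a$-arrows and $b$-arrows, the remaining agents have the identity relation and unmentioned atoms are false.

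A {\em homomorphism} $h:N\to M$ is a map that preserves the arrows of every agent and such that $s$ and $h(s)$ satisfy the same atoms. For $Q\subseteq P$, a {\em $Q$-bisimulation} is a bisimulation that is only required to respect the atoms in $Q$. A property of pointed models is {\em admissible} if it is invariant under $Q$-bisimulation for some finite $Q$. Every formula of the modal $\mu$-calculus defines an admissible property. In general, admissible properties need not be definable or effective in any sense.

The following definition covers both kinds of update.

\begin{definition}[Update]
An {\em update} $U$ consists of a finite set of {\em outcomes}, a {\em precondition} $\pre(o)$ for each outcome $o$, and finitely many {\em arrows} $(o,\psi)\to_c(o',\psi')$. Here $\pre(o)$, $\psi$ and $\psi'$ are properties of pointed models, called the {\em conditions} of $U$.

The model $M*U$ has as states the pairs $(s,o)$ with $M,s\models\pre(o)$. Such a pair lies {\em over} $s$ and satisfies the same atoms as $s$. We put $(s,o)\to_c(s',o')$ iff $s\to_c s'$ and $U$ has an arrow $(o,\psi)\to_c(o',\psi')$ with $M,s\models\psi$ and $M,s'\models\psi'$.
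\end{definition}

The projection $M*U\to M$ is a homomorphism. Call two states of $M$ {\em $U$-alike} if they satisfy the same conditions of $U$. This relation has finitely many classes, and the definition of $M*U$ gives:
\begin{equation}\label{alike}
\text{if }(s,o)\to_c(t,o'),\ s\to_c t',\text{ and $t,t'$ are $U$-alike, then }(s,o)\to_c(t',o').
\end{equation}

An update is an {\em arrow update model} if all preconditions are $\top$. It is an {\em action model} if all conditions on arrows are $\top$, and an {\em $\Sf$ action model} if moreover the arrows of each agent form an equivalence relation. The {\em announcement} of $\psi$ is the $\Sf$ action model with one outcome and precondition $\psi$. It produces the restriction $M|\psi$. An update {\em preserves} a class $\X$ if $M*U$ is in $\X$ whenever $M$ is in $\X$ and $M*U$ is not empty. All $\Sf$ action models preserve $\Sf$.

We use a variant of the translation in \cite{kr,aus}. For an action model $E$, let $U(E)$ be the arrow update model with the same outcomes and with arrows
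\[ (e,\pre(e))\to_c(e',\pre(e'))\ \text{ if $e\to_c e'$ in $E$},\qquad (e,\neg\pre(e))\to_c(e,\neg\pre(e))\ \text{ for all $e,c$}. \]
Then $M*U(E)$ is the disjoint union of $M*E$ and the models $M|\neg\pre(e)$. So $U(E)$ acts as $E$ wherever $E$ can be executed, and it preserves $\Sf$ if $E$ does.

\subsection{Syntax}

\begin{definition}[Syntax]
The language $\lang$ is given by
\[ \phi::=p\mid\neg\phi\mid(\phi\wedge\phi)\mid\Box_c\phi\mid C_B\phi\mid[U,o]\phi\mid\every\phi, \]
where $p\in P$, $c\in A$, $B\subseteq A$, and $o$ is an outcome of an update $U$ whose conditions are previously constructed formulas.
\end{definition}

The duals are $\Dia_c$, $\dia{U,o}$ and $\some$. We write $[\psi]$ and $\dia\psi$ for announcements, and $C$ for $C_{\{a,b\}}$. The fragment $\Lck$ has no updates and no quantifiers. Its fragment $\Lml$, of {\em basic modal} formulas, also lacks $C_B$.

The only update modalities in our lower bounds are $\Sf$ action models with basic modal preconditions. As $\dia{E,e}\phi$ is equivalent to $\pre(e)\wedge\dia{U(E),e}\phi$, the bounds also apply to a language with only $\Sf$-preserving arrow update models.

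\subsection{Semantics}

The set of updates over which we quantify is a parameter.

\begin{definition}[Range]
A {\em range} is a set $\UU$ of pointed updates $(U,o)$ with admissible conditions that contains, for each announcement $E$ of a basic modal formula, $E$ or $U(E)$. It is {\em full for $\K$} if it contains $(E,e)$ or $(U(E),e)$ for every pointed action model $(E,e)$ with basic modal preconditions. It is {\em full for $\Sf$} if this holds for the $\Sf$ action models. It {\em preserves} $\X$ if all its members do.
\end{definition}

\begin{definition}[Semantics]
Let $\UU$ be a range. Atoms, Boolean connectives and $\Box_c$ have their usual meaning, and
\[\begin{array}{lcl}
M,s\models C_B\phi&\text{iff}&M,t\models\phi\text{ whenever }(s,t)\in(\bigcup_{c\in B}R_c)^*,\\
M,s\models[U,o]\phi&\text{iff}&M,s\models\pre(o)\text{ implies }M*U,(s,o)\models\phi,\\
M,s\models\every\phi&\text{iff}&M,s\models[U,o]\phi\text{ for all }(U,o)\in\UU.
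\end{array}\]
\end{definition}

A {\em standard range for $\K$} consists of all pointed arrow update models, or of all pointed action models, with conditions in $\Lml$ or with conditions in $\Lck$. The two ranges with conditions in $\Lml$ give the quantifiers of \cite{aus} and \cite{hales}. A {\em standard range for $\Sf$} consists of the $\Sf$-preserving members, or of the $\Sf$ action models, in a standard range for $\K$ (in the latter case, one of action models).

All formulas are invariant under bisimulation. This follows by induction, since a bisimulation $Z$ lifts to the bisimulation $\{((s,o),(s',o))\mid sZs'\}$ between the updated models whenever the conditions are invariant. In particular, $\dia\psi\phi\to\some\phi$ is valid for $\psi\in\Lml$. We use both facts without further mention.

\subsection{Example}

With common knowledge, the quantifier can detect infinite paths. A {\em route} is a sequence $\pi=(c_1,\alpha_1,\dots,c_k,\alpha_k)$ of agents $c_i\in\{a,b\}$ and propositional formulas $\alpha_i$, where $\alpha_k$ is inconsistent with each earlier $\alpha_i$. A {\em $\pi$-step} goes from $s_0$ to $s_k$ along a path $s_0\to_{c_1}\dots\to_{c_k}s_k$ on which each $s_i$ with $i\geq1$ satisfies $\alpha_i$. Put
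\begin{gather*}
\dia\pi\psi:=\Dia_{c_1}(\alpha_1\wedge\dots\Dia_{c_k}(\alpha_k\wedge\psi)\dots),\\
\Ser(\pi):=C(\alpha_k\to\dia\pi\top),\qquad\Inf(\pi):=\some\Ser(\pi).
\end{gather*}

\begin{lemma}\label{lem.inf}
Let $M,s\models\alpha_k$. If $M,s\models\Inf(\pi)$, then an infinite $\pi$-path starts at $s$. The converse holds if only finitely many of the states reachable from $s$ start no infinite $\pi$-path.
\end{lemma}
\begin{proof}
If $\Ser(\pi)$ holds at $(s,o)$ in $M*U$, then an infinite $\pi$-path starts there, and it projects to $M$. For the converse, let $m$ be the number of reachable states that start no infinite $\pi$-path. A $\pi$-path from such a state stays among these states and cannot repeat one. So among the reachable states, $\dia\pi^m\top$ holds exactly at those that start an infinite $\pi$-path. Announcing $\alpha_k\to\dia\pi^m\top$ keeps all those paths, with their intermediate states, and removes the other reachable $\alpha_k$-states. Afterwards $\Ser(\pi)$ holds at $s$.
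\end{proof}

\section{Synthesis}\label{sec.synth}

\begin{definition}[Synthesis]
An update $U$ {\em synthesizes} $\phi$ on $\X$ if it preserves $\X$ and $\some\phi\to\bigvee_o\dia{U,o}\phi$ is valid on $\X$, where $o$ runs over the outcomes of $U$.
\end{definition}

We do not require $U$ to belong to the range. Our positive result needs only one designated outcome, and our negative result allows all of them.

\subsection{Goals with common knowledge}

The construction below applies filtration and elimination of types \cite{pratt} at every state of the given model at once.

\begin{theorem}\label{thm.pos}
Let $\X$ be $\K$ or $\Sf$. From $\phi\in\Lck$ one can compute an $\X$-preserving arrow update model $U$ with $2^{O(|\phi|)}$ outcomes and conditions in the $\mu$-calculus, and an outcome $o$, such that the following are equivalent for all $M\in\X$ and all states $s$ of $M$:
\begin{enumerate}
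\item $M,s\models\dia{U,o}\phi$;
\item there are $N\in\X$, a homomorphism $h:N\to M$, and $u\in h^{-1}(s)$ with $N,u\models\phi$.
\end{enumerate}
In particular, $U$ synthesizes $\phi$ on $\X$ for every range that preserves $\X$.
\end{theorem}
\begin{proof}
Let $\Sigma$ consist of the subformulas of $\phi$, together with $\Box_cC_B\psi$ for each subformula $C_B\psi$ and each $c\in B$. A {\em type} is the set of members of $\Sigma$ that are true in some pointed model of $\X$. Satisfiability of $\Lck$ on $\X$ is decidable \cite{fhmv}, so the types can be computed.

We first build an action model $E$ whose outcomes are the types. For $\K$, put $\tau\to_c\tau'$ iff $\Box_c\psi\in\tau$ always implies $\psi\in\tau'$. For $\Sf$, put $\tau\to_c\tau'$ iff $\tau$ and $\tau'$ contain the same formulas of the form $\Box_c\psi$. This is an equivalence relation, and by reflexivity it implies the clause for $\K$.

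Given $M$, order pairs (state, type) by inclusion of sets of pairs, and give them the componentwise arrows. Let $X$ be the largest set of pairs such that every $(s,\tau)\in X$ satisfies:
\begin{itemize}
\item[(a)] $s$ and $\tau$ agree on the atoms in $\Sigma$;
\item[(b)] if $\Box_c\psi\in\Sigma\setminus\tau$, then $(s,\tau)$ has a $c$-successor $(s',\tau')\in X$ with $\psi\notin\tau'$;
\item[(c)] if $C_B\psi\in\Sigma\setminus\tau$, then a finite $B$-path within $X$ leads from $(s,\tau)$ to some $(s',\tau')$ with $\psi\notin\tau'$.
\end{itemize}
The sets $X_\tau=\{s\mid(s,\tau)\in X\}$ are the greatest solution of a finite monotone system of modal equations, in which (c) is a simultaneous least fixpoint. So $X_\tau$ is defined by a $\mu$-calculus formula that is computable and independent of $M$. We take this formula as $\pre(\tau)$. Then $M*E$ has domain $X$.

By induction on $\psi\in\Sigma$, we have $M*E,(s,\tau)\models\psi$ iff $\psi\in\tau$. Atoms are handled by (a), and the Boolean cases are immediate. If $\Box_c\psi\in\tau$, then all $c$-successors of $\tau$ contain $\psi$. If $C_B\psi\in\tau$, then $\tau$ contains $\psi$ and $\Box_cC_B\psi$ for $c\in B$, so all types on $B$-paths from $\tau$ contain $C_B\psi$ and $\psi$. The remaining directions are (b) and (c).

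Now suppose that 2 holds. The pairs $(h(v),\text{type of }v)$, for $v$ in $N$, form a set that satisfies (a)--(c), because an arrow of $N$ gives an arrow between the corresponding pairs. So this set is contained in $X$. Hence $s$ satisfies $\pre(\tau)$ for some type $\tau$ containing $\phi$.

It remains to make the update single-pointed. Order the types and fix one, $o$. For a state $t$, let $f(t)$ be the first type that contains $\phi$ and whose precondition holds at $t$, and let $f(t)=o$ if there is none. The property $f(t)=\tau$ is defined by a Boolean combination $\chi_\tau$ of preconditions. Let $\sigma_\tau$ be the permutation of the types that exchanges $o$ and $\tau$. For each arrow $(e,\psi)\to_c(e',\psi')$ of $U(E)$ and all types $\tau,\tau'$, give $U$ the arrow
\[ (\sigma_\tau(e),\psi\wedge\chi_\tau)\to_c(\sigma_{\tau'}(e'),\psi'\wedge\chi_{\tau'}). \]
Then $(t,e)\mapsto(t,\sigma_{f(t)}(e))$ is an isomorphism from $M*U(E)$ to $M*U$ that sends $(s,f(s))$ to $(s,o)$. So $U$ preserves $\X$, and 2 implies 1. For the converse, and for the last claim, use the projection of an updated model as the homomorphism.
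\end{proof}

\subsection{Goals with a quantifier}

The conditions in Theorem~\ref{thm.pos} come from a richer language than the goal. It is natural to try to close this gap by admitting richer goals as well. That fails at the first step.

\begin{theorem}\label{thm.neg}
Let $\X$ be $\K$ or $\Sf$, and let the range be full for $\X$. There are a formula $\gamma$ with one quantifier and finite pointed models $(M_n,s_n)$ in $\X$ such that $M_n,s_n\models\some\gamma$ for all $n$, while the following holds. If $U$ is an $\X$-preserving update with $k$ outcomes and $m$ conditions, and $M_n,s_n\models\dia{U,o}\gamma$, then $k2^m\geq n$. So no update synthesizes $\gamma$ on $\X$.
\end{theorem}
\begin{proof}
{\em The class $\K$.} Let $\gamma:=\neg C\neg p\wedge\neg\Inf(a,\top)$. The model $M_n$ has states $0,\dots,n$, with $p$ true at $0$, no $b$-arrows, and $i\to_aj$ iff $i\geq1$ and $j\geq i-1$. Let $s_n=n$. State $i$ is defined by a basic modal formula saying that the distance to $p$ is $i$. Take the action model with outcomes $0,\dots,n$, these formulas as preconditions, and arrows $i\to_ai-1$. It turns $M_n$ into a simple path, where $\gamma$ holds by Lemma~\ref{lem.inf}.

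Suppose that $\gamma$ holds at $(n,o)$ in $M_n*U$ and that $k2^m<n$. Take an $a$-path from $(n,o)$ to a state over $0$. For $i<n$, let $(i,o_i)$ be its first state over $i$. A step decreases the first component by at most one. So these states occur in order of decreasing $i$, and the predecessor $u_i$ of $(i,o_i)$ on the path lies over $i+1$. There are $i<j<n$ such that $o_i=o_j$ and $i,j$ are $U$-alike. By (\ref{alike}), $u_i\to_a(j,o_j)$. As $(j,o_j)$ does not come later than $u_i$, this closes a cycle. By Lemma~\ref{lem.inf}, $\Inf(a,\top)$ holds at $(n,o)$, a contradiction.

{\em The class $\Sf$.} Take pairwise inconsistent satisfiable propositional formulas $\s{left}$, $\s{hub}$, $\s{right}$ that do not involve $p$. Let $\pi:=(a,\s{hub},b,\s{hub},a,\s{right},b,\s{left})$ and
\[ \gamma:=C\big(\Dia_a\s{hub}\wedge\Dia_a\s{right}\wedge(\s{right}\to p\vee\Dia_b\s{left})\big)\wedge\neg\Inf(\pi). \]
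The model $M_n$ has $a$-classes $\{l_i,h_i,r_i\}$ for $0\leq i\leq n$, whose members satisfy $\s{left}$, $\s{hub}$ and $\s{right}$, respectively. Its $b$-classes are $\{h_0,\dots,h_n\}$, the sets $\{r_i,l_{i+1}\}$, and $\{l_0\}$ and $\{r_n\}$. Atom $p$ holds at $r_n$, and $s_n=l_0$.

Each $h_i$ is defined by $\s{hub}\wedge\dia{a,\s{right},b,\s{left}}^{n-i}\Dia_ap$. Take the action model that has one outcome for each of these preconditions and one for $\neg\s{hub}$, with the universal relation for $a$ and the identity for $b$. It splits $\{h_0,\dots,h_n\}$ into singletons and changes nothing else. Afterwards a $\pi$-step from $l_i$ can only lead to $l_{i+1}$, so $\gamma$ holds.

Suppose that $\gamma$ holds at $u_0=(l_0,o)$ in $M_n*U$ and that $k2^m<n$. The first conjunct gives states $u_i,v_i,w_i$ over $l_i,h_i,r_i$ that lie in one $a$-class, with $w_i\to_bu_{i+1}$ for $i<n$. Since $v_i\to_bv_i$, there is a $\pi$-step from $u_i$ to $u_{i+1}$. There are $i<j$ such that $v_i,v_j$ have the same outcome and $h_i,h_j$ are $U$-alike. From $v_j\to_bv_j$ and (\ref{alike}) we get $v_j\to_bv_i$. This gives a $\pi$-step from $u_j$ to $u_{i+1}$, and hence a cycle. By Lemma~\ref{lem.inf}, $\Inf(\pi)$ holds at $u_0$, a contradiction.
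\end{proof}

A language that admits synthesis can express its own quantifier. So the theorem also applies to languages that have no quantifier in their syntax.

\begin{corollary}\label{cor.neg}
Let $\X$ be $\K$ or $\Sf$. Let $L$ be a set of admissible properties, and let the range $\UU$ consist of all $\X$-preserving pointed updates with conditions in $L$. Suppose that $L$ contains the atoms and is closed under $\neg$, $\wedge$, all $\Box_c$, $C$, and $[U,o]$ for $(U,o)\in\UU$. Then some goal in $L$ is not synthesized on $\X$ by any update from $\UU$.
\end{corollary}
\begin{proof}
The range is full for $\X$. Let $\Inf(\pi)$ be the quantified subformula of $\gamma$. If no update from $\UU$ synthesizes $\Ser(\pi)$, we are done. If $U$ does, then $\Inf(\pi)$ is equivalent on $\X$ to $\bigvee_o\dia{U,o}\Ser(\pi)$. Then $\gamma$ is equivalent on $\X$ to a member of $L$, and Theorem~\ref{thm.neg} applies.
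\end{proof}

\section{Non-axiomatizability}\label{sec.hard}

Failure of synthesis does not by itself exclude an axiomatization. In this section we exclude it by encoding tilings, as follows.

A state $x$ carries a family of infinite lines. Each line has two tracks, which hold consecutive rows of a tiling. The difficulty is to say that whatever occurs on one track also occurs on the other, possibly in a different line. This holds trivially at states whose two tracks coincide cell by cell, and common knowledge can express that. We use an action model to put the tracks into separate copies, so that it is no longer visible how they were paired. We then say that no condition distinguishes $x$ from all the trivial states. To say this, we need a property that $x$ has, that the trivial states cannot acquire through any update, and that no single condition detects. We construct such properties first.

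\subsection{Probes}

\begin{definition}[Probe]
A {\em probe} for a range consists of a formula $\theta$ and models $D,D_0,D_1,\dots$ with a common set $I$ of {\em entry states}, such that:
\begin{description}
\item[P1] $\theta$ holds in $D$ at some entry state;
\item[P2] if $h:N\to D_n$ is a homomorphism and $h(s)\in I$, then $N,s\not\models\theta$;
\item[P3] either (a) there are distinct atoms $q_0,q_1,\dots$ such that $D_n$ differs from $D$ only in the valuation of $q_n$, or (b) all conditions in the range are basic modal, and $D_n$ is a restriction of $D$ that contains all states at distance at most $n$ from $I$.
\end{description}
It is an {\em $\Sf$ probe} if all its models are in $\Sf$ and $I$ is a $b$-class in each of them.
\end{definition}

Below, $p,p',q_0,q_1,\dots$ are distinct atoms, chosen so that infinitely many others remain. Using an atom that a given update does not mention is an idea from \cite{apal}. The next proof uses Makinson's recession frame \cite{makinson}.

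\begin{lemma}\label{lem.probeK}
Every range has a probe.
\end{lemma}
\begin{proof}
The model $D$ has states $m^+$ and $m^-$ for $m\in\Nat$, and one further state $\star$. Atom $p$ holds at $0^\pm$ and atom $p'$ holds at $\star$. The arrows are
\[ m^\pm\to_b(m+1)^+,\quad m^+\to_b\star,\quad\text{and for }k\geq m\geq1:\quad m^\pm\to_a(m-1)^+,\quad m^\pm\to_ak^-. \]
In $D_n$, moreover, $q_n$ holds at all states $m^+$. Let $I=\{0^+\}$ and
\begin{align*}
\gamma&:=C\big(\Dia_b\top\wedge(p\vee\Dia_a\top)\wedge\neg\Inf(a,\top)\big),\\
\theta&:=C\big(p'\vee(\Dia_b\neg p'\wedge(p\vee\Dia_a\Dia_bp'))\big)\wedge\dia{\neg p'}\neg\some\gamma.
\end{align*}
Clearly P3(a) holds.

For P1, the first conjunct of $\theta$ holds at $0^+$ by inspection. Identifying $m^+$ with $m^-$ shows that $D|\neg p'$ is bisimilar to the model $W$ on $\Nat$ in which $m\to_bm+1$, and $m\to_ak$ iff $m\geq1$ and $k\geq m-1$. Suppose that $W*U,(0,o)\models\gamma$. Choose $m_0$ such that every $k\geq m_0$ is $U$-alike to infinitely many numbers. Let $Y$ be the set of states reachable from $(0,o)$ that lie over a number greater than $m_0$. All reachable states have a $b$-successor, so $Y$ is not empty.

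A state of $Y$ over $m$ has an $a$-successor over some $k\geq m-1\geq m_0$. By (\ref{alike}) it also has one over some $k'>m$, and that successor is in $Y$. So every state in $Y$ starts an infinite $a$-path. Only finitely many reachable states are outside $Y$. By Lemma~\ref{lem.inf}, $\Inf(a,\top)$ holds throughout $Y$, which contradicts $\gamma$.

For P2, let $h(s)=0^+$ and suppose that the first conjunct of $\theta$ holds at $s$. In $N|\neg p'$ we announce $q_n$. This leaves the states that $h$ maps to some $m^+$. Each of them that is reachable from $s$ keeps a $b$-successor. Unless it satisfies $p$, it also keeps an $a$-successor, since a state satisfying $\Dia_bp'$ is mapped to some $k^+$. Along the remaining $a$-arrows $m$ decreases, so there is no infinite $a$-path. Hence $\gamma$ holds after the announcement, and $\theta$ is false at $s$.
\end{proof}

On $\Sf$ we use symmetry instead. A finite model in which one can always go forward also has an infinite path backward, as in the logic of looping and converse \cite{streett}. Let $Z$ be the $\Sf$ model on $\Int$ with $a$-classes $\{2i,2i+1\}$, with $b$-classes $\{2i-1,2i\}$, and with $p$ true at the even numbers. Let
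\[ \pi^+:=(a,\neg p,b,p),\qquad\pi^-:=(b,\neg p,a,p). \]
From an even number, a $\pi^+$-step adds two and a $\pi^-$-step subtracts two.

\begin{lemma}\label{lem.probeS}
Every range that preserves $\Sf$ has an $\Sf$ probe.
\end{lemma}
\begin{proof}
Let $D=Z$ and $I=\{-1,0\}$. In $D_n$, let $q_n$ hold at the nonnegative numbers, so that P3(a) holds. Put
\[ \gamma:=\Ser(\pi^+)\wedge C(p\to\neg\Inf(\pi^-)),\qquad\theta:=p\wedge\Ser(\pi^+)\wedge\neg\some\gamma. \]

For P1, $\Ser(\pi^+)$ holds at $0$. The model $Z$ is bisimilar to a two-state $\Sf$ model, and every update in the range turns the latter into a finite $\Sf$ model. If $\Ser(\pi^+)$ holds at a $p$-state of a finite $\Sf$ model, then a $\pi^+$-cycle is reachable. Its reversal is a $\pi^-$-cycle. By Lemma~\ref{lem.inf}, $\gamma$ is false. So $\theta$ holds at $0$.

For P2, suppose that $h(s)\in I$ and $N,s\models p\wedge\Ser(\pi^+)$. Then $h(s)=0$. We announce $q_n$. As $h$ increases along $\pi^+$-steps from $p$-states, $\Ser(\pi^+)$ remains true. As $h$ decreases along $\pi^-$-steps from $p$-states, no infinite $\pi^-$-path remains. So $N,s\models\some\gamma$.
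\end{proof}

\begin{lemma}\label{lem.probeM}
Every range whose conditions are basic modal has an $\Sf$ probe with $\theta\in\Lck$.
\end{lemma}
\begin{proof}
Let $D$ be the restriction of $Z$ to $\{-1,0,1,\dots\}$, and let $D_n$ be its restriction to $\{-1,\dots,n\}$. Take $I=\{-1,0\}$ and $\theta:=p\wedge\Ser(\pi^+)$. Then P1 and P3(b) are immediate. P2 holds because $D_n$ has no infinite $\pi^+$-path.
\end{proof}

\subsection{The reduction formula}

A {\em tile system} is a finite set $T$ with relations $H,V\subseteq T\times T$ and a tile $t^*\in T$. A {\em tiling} is a map $t$ from grid points to $T$ with $(t(n,i),t(n+1,i))\in H$ and $(t(n,i),t(n,i+1))\in V$ throughout. It is {\em recurring} if $t(0,i)=t^*$ for infinitely many $i\geq0$. Harel \cite{harel} proved that the existence of a recurring tiling of $\Nat\times\Nat$ is $\Sigma^1_1$-complete.

The same then holds for $\Nat\times\Int$. To see the hardness, add a blank tile that is horizontally compatible only with itself, that can be placed below any tile, and that can be placed above no other tile. A tiling of $\Nat\times\Nat$ extends downward with blanks. Conversely, a row containing $t^*$ has no blanks, and neither has any row above it.

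Fix a tile system and a probe. A {\em label} is a pair in $\Lambda:=T\times\Int_3$, consisting of a tile and a {\em counter}. Using atoms not used in the probe, choose pairwise inconsistent satisfiable propositional formulas, called {\em sorts}:
\[ \s{root},\ \s{top},\ \s{probe},\ \s{link},\ \s{left},\ \s{right},\quad\text{and}\quad\s{tag}_{k,\lambda}\ \text{ for }k\in\{1,2\},\ \lambda\in\Lambda. \]
We let $\s{probe}$ say that all these new atoms are false. We abbreviate
\begin{align*}
\s{cell}&:=\s{left}\vee\s{right}, & \s{row}&:=\s{link}\vee\s{cell}\vee\textstyle\bigvee_{k,\lambda}\s{tag}_{k,\lambda},\\
\lambda^k&:=\Dia_a\s{tag}_{k,\lambda}, & \Theta&:=\Dia_b\dia{\s{probe}}\theta,\\
\Start\,\psi&:=\Dia_b(\s{link}\wedge\Dia_a(\s{cell}\wedge\psi)), & \s{All}\,\psi&:=\Box_b[\s{row}]C(\s{cell}\to\psi).
\end{align*}
We read $\lambda^k$ as `track $k$ carries $\lambda$'. Its truth at a cell state is the same in $M$ and in $M|\s{row}$. The cell states inspected by $\Start$ at $z$ are the {\em start states} of $z$. Those inspected by $\s{All}$ are the states {\em below} $z$. They include the start states, and they are closed under $a$-arrows and $b$-arrows to cell states.

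Every such arrow between cell states is a {\em $\delta$-move} for a {\em displacement} $\delta\in\{-1,0,1\}$. The $\delta$-moves are the transitions described by the following modalities:
\begin{align*}
\Dia^{1}\psi&:=\s{right}\wedge\Dia_b(\s{left}\wedge\psi),\qquad\qquad\Dia^{-1}\psi:=\s{left}\wedge\Dia_b(\s{right}\wedge\psi),\\
\Dia^{0}\psi&:=\Dia_a(\s{cell}\wedge\psi)\vee(\s{left}\wedge\Dia_b(\s{left}\wedge\psi))\vee(\s{right}\wedge\Dia_b(\s{right}\wedge\psi)).
\end{align*}

Consider the following requirements on a cell state $u$. Since $\Lambda$ is finite, all except T4 are expressed by basic modal formulas.
\begin{description}
\item[T1] Each track $k$ carries exactly one label at $u$. We denote it by $(t_k(u),\kappa_k(u))$.
\item[T2] $(t_1(u),t_2(u))\in V$, and $u$ satisfies $\Dia_a(\s{right}\wedge\Dia_b\s{left})$.
\item[T3] If there is a $0$-move from $u$ to $v$, then $v$ carries the same labels as $u$. If there is a $1$-move, then $(t_1(u),t_1(v))\in H$ and $\kappa_1(v)=\kappa_2(u)$. If there is a $(-1)$-move, then $\kappa_1(u)=\kappa_2(v)$.
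\item[T4] With $\s{ctr}_j:=\bigvee_{t\in T}(t,j)^1$, for each $j\in\Int_3$ state $u$ satisfies
\[ \s{ctr}_j\to\big\langle(\s{cell}\wedge\s{ctr}_j)\vee(\s{left}\wedge\s{ctr}_{j+1})\big\rangle\neg C\Dia_a\s{right}. \]
\item[T5] $\kappa_2(u)=\kappa_1(u)+1$ if $t_1(u)=t^*$, and $\kappa_2(u)=\kappa_1(u)$ otherwise.
\end{description}
Let
\begin{align*}
\s{Tiled}&:=\Start\top\wedge\neg\Start\neg\mathrm{T5}\wedge\s{All}(\mathrm{T1}\wedge\mathrm{T2}\wedge\mathrm{T3}\wedge\mathrm{T4}),\\
\s{Same}&:=\s{All}\textstyle\bigwedge_{\lambda}(\lambda^1\leftrightarrow\lambda^2).
\end{align*}

The tracks are separated by the $\Sf$ action model $E$ with outcomes $0,1,2,1',2'$. Its $a$-classes are $\{0\}$, $\{1,1'\}$, $\{2,2'\}$, and its $b$-classes are $\{0,1',2'\}$, $\{1\}$, $\{2\}$. For $k=1,2$, the preconditions are
\[ \pre(0)=\s{root}\vee\s{top}\vee\s{probe},\qquad\pre(k')=\s{link},\qquad\pre(k)=\s{cell}\vee\textstyle\bigvee_\lambda\s{tag}_{k,\lambda}. \]
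Finally, let
\begin{align*}
\Phi:={}&\s{root}\ \wedge\ \Dia_a(\s{top}\wedge\s{Tiled})\ \wedge\ \Box_a(\s{top}\to\s{Same}\vee\Theta)\\
&\wedge\ \dia{E,0}\every\big(\Dia_a\s{top}\to\Dia_a(\s{top}\wedge\neg\Theta)\big).
\end{align*}
For fixed $\theta$, the formula $\Phi$ is computable from the tile system.

\subsection{From models to tilings}

In this subsection $M$ is an arbitrary model with $M,s\models\Phi$, and $x$ is an $a$-successor of $s$ that satisfies $\s{top}\wedge\s{Tiled}$. A {\em pattern} is an expression built from labels by $\wedge$ and the three modalities $\Dia^\delta$. For a pattern $\chi$, the basic modal formula $\chi^k$ results from replacing each label $\lambda$ by $\lambda^k$.

\begin{lemma}\label{lem.pattern}
For every pattern $\chi$ we have $M,x\models\Start\,\chi^1\leftrightarrow\Start\,\chi^2$.
\end{lemma}
\begin{proof}
Let $z$ be a top state. We first note that $\Start\,\chi^k$ holds at $z$ in $M$ iff it holds at $(z,0)$ in $M*E$. From left to right, the witnesses lift to $M*E$: pair the link state with $k'$, and pair the cell states and tags with $k$. From right to left, the formula is built from propositional formulas by $\wedge$, $\vee$ and diamonds, so it is preserved by the projection.

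Suppose that $\psi:=\neg(\Start\,\chi^1\leftrightarrow\Start\,\chi^2)$ holds at $x$. Announce $\s{top}\to\psi$ in $M*E$, and call the result $M'$. The states $(s,0)$ and $(x,0)$ survive, so $\Dia_a\s{top}$ holds at $(s,0)$ in $M'$.

Let $(z,0)$ be any $a$-successor of $(s,0)$ in $M'$ of sort $\s{top}$. Then $M,z\models\psi$, so $\s{Same}$ is false at $z$. By the third conjunct of $\Phi$, we have $M,z\models\Theta$. The projection is an isomorphism from $M'|\s{probe}$ to $M|\s{probe}$, and it matches the $b$-successors of sort $\s{probe}$ of $(z,0)$ with those of $z$. Hence $M',(z,0)\models\Theta$. So this announcement refutes the last conjunct of $\Phi$, a contradiction.
\end{proof}

On symmetric models, common knowledge does not provide paths that only go forward. The counters make up for this. They will depend only on the total displacement along a path, however much the path goes back and forth.

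\begin{lemma}\label{lem.sound}
If $\Phi$ is satisfiable, then there is a recurring tiling of $\Nat\times\Int$.
\end{lemma}
\begin{proof}
Choose a start state $u_0$ of $x$. We construct two infinite sequences of moves from $u_0$. By T2 there is one whose displacements are $0,1,0,1,\dots$. We call it the {\em straight} walk.

For the other, let $u$ be below $x$ with $\kappa_1(u)=j$. By T4, a path of cell states with $\kappa_1\in\{j,j+1\}$ leads from $u$ to a state $v$ that falsifies $\Dia_a\s{right}$ after the announcement in T4. By T2 and T3, $v$ has an $a$-successor of sort $\s{right}$ with the same labels. This successor would survive if $\kappa_1(v)=j$. So $\kappa_1(v)=j+1$. Concatenating such segments, starting at $u_0$, gives the {\em counting} walk.

Let $\mathbb T$ be the tree with a root $\varepsilon$ and two infinite branches, whose edges are marked with the displacements of these two walks. For a node $v$, let $d(v)$ be the sum of the marks between $\varepsilon$ and $v$. An {\em $m$-placement} maps the nodes of depth at most $m$ to cell states of $M$, such that $\varepsilon$ goes to a start state of $x$ and each edge marked $\delta$ goes to a $\delta$-move. A map $\rho:\mathbb T\to\Lambda$ {\em occurs on track $k$} if for every $m$ there is an $m$-placement along which track $k$ agrees with $\rho$. For fixed $m$ and $\rho$, the existence of such a placement is expressed by $\Start\,\chi^k$, for a pattern $\chi$ that does not depend on $k$. By Lemma~\ref{lem.pattern}, the same maps occur on both tracks.

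Say that $(\rho,\rho')$ {\em occurs} if for every $m$ there is an $m$-placement along which track~1 agrees with $\rho$ and track~2 agrees with $\rho'$. By T1 and K\"onig's lemma, every map that occurs on track~1 is the first member of a pair that occurs. Likewise, every map that occurs on track~2 is the second member of such a pair. Let $\rho_0$ give the labels on track~1 along the two walks themselves. Extending in both directions, we obtain maps $\rho_i$ for $i\in\Int$ such that every pair $(\rho_i,\rho_{i+1})$ occurs.

Let $t(n,i)$ be the tile that $\rho_i$ assigns to the node of depth $2n$ on the straight branch. By T2 and T3, $t$ is a tiling of $\Nat\times\Int$.

It remains to show recurrence. Let $\kappa(v,i)$ be the counter of $\rho_i(v)$. If an edge from $v$ to $v'$ is marked $\delta$, then T3 gives $\kappa(v',i)=\kappa(v,i+\delta)$ for all $i$. Therefore $\kappa(v,0)=\kappa(\varepsilon,d(v))$ for every node $v$. By T5 there is a function $F:\Int\to\Int$ with $F(i)\equiv\kappa(\varepsilon,i)\pmod 3$ such that $F(i+1)-F(i)$ is $1$ if $t(0,i)=t^*$ and is $0$ otherwise.

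Along the counting branch, $F(d(v))$ changes by at most one at each edge, and its residue modulo $3$ is $\kappa(v,0)$. On each segment this residue goes from some $j$ to $j+1$ and never equals $j+2$. So $F(d(v))$ increases by exactly one over each segment. Hence the nondecreasing function $F$ is unbounded above, which means that $t(0,i)=t^*$ for infinitely many $i\geq0$.
\end{proof}

\subsection{From tilings to models}

\begin{lemma}\label{lem.complete}
If there is a recurring tiling of $\Nat\times\Int$, then $\Phi$ is satisfiable. If the probe is an $\Sf$ probe, then $\Phi$ is satisfiable in $\Sf$.
\end{lemma}
\begin{proof}
Let $t$ be the tiling. Take $F:\Int\to\Int$ such that $F(i+1)-F(i)$ is $1$ if $t(0,i)=t^*$ and is $0$ otherwise. Put $\lambda(n,i):=(t(n,i),F(n+i)\bmod3)$.

{\em The model.} The model $M$ has one $a$-class consisting of a root state $s$ and top states $x,y_0,y_1,\dots$. Each top state $z$ has a {\em line} for every $i\in\Int$. A line consists of a link state and of blocks $0,1,2,\dots$. Each block consists of a left state, a right state, and two tags. In block $n$ of line $i$ the tags have the sorts
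\[ \s{tag}_{1,\lambda(n,i)},\ \s{tag}_{2,\lambda(n,i+1)}\ \text{ if }z=x,\qquad\s{tag}_{1,\lambda(n,i)},\ \s{tag}_{2,\lambda(n,i)}\ \text{ otherwise}. \]
Each block is an $a$-class, except that the class of block $0$ also contains the link state of its line. Each top state forms a $b$-class together with its link states. The right state of block $n$ forms a $b$-class with the left state of block $n+1$. The other $b$-classes are singletons.

Finally, we add disjoint copies of $D,D_0,D_1,\dots$, whose states have sort $\s{probe}$. We add $b$-arrows in both directions between the entry states of $D$ and the $b$-class of $x$, and likewise for $D_n$ and $y_n$. For an $\Sf$ probe, the result is in $\Sf$.

{\em The first three conjuncts.} In $M|\s{row}$, the lines of different top states are disconnected. So each $y_n$ satisfies $\s{Same}$. State $x$ satisfies $\Theta$ by P1. Requirements T1--T3 hold below $x$, and T5 holds in every block $0$ of $x$, by the definition of $\lambda$. For T4, recurrence implies that the counter on track~1 changes infinitely often along each line, each time by one. From a block with counter $j$, go forward to the first block with counter $j+1$. The announcement in T4 keeps this path up to the left state of that block, and it removes the right state of that block. So $x$ satisfies $\s{Tiled}$.

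{\em The last conjunct.} Let $M'=M*E$, and identify $(z,0)$ with $z$. In $M'$ every line has two disjoint copies, and copy $k$ has only the tags of track $k$. Fix $n$, and consider the permutation of $M'$ that exchanges
\begin{itemize}
\item $x$ with $y_n$, and $D$ with $D_n$;
\item copy 1 of line $i$ of $x$ with copy 1 of line $i$ of $y_n$;
\item copy 2 of line $i$ of $x$ with copy 2 of line $i+1$ of $y_n$;
\end{itemize}
and that fixes everything else. Under P3(a), it preserves all arrows and all atoms except $q_n$. Under P3(b), it is an automorphism once we delete from $D$ the states that are not in $D_n$. This deletion does not affect the truth of basic modal formulas of depth at most $n$ at top states. In either case, for every update $U$ in the range, $x$ and $y_n$ are $U$-alike in $M'$ for all sufficiently large $n$.

Let $(U,o)$ be in the range, and suppose that in $M'*U$ the state $(s,o)$ has an $a$-successor of sort $\s{top}$. If it lies over $x$, then by (\ref{alike}) there is also one over some $y_n$. So in any case there is an $a$-successor $u$ over some $y_n$. In $(M'*U)|\s{probe}$, the states over $D_n$ form a generated submodel, which projects homomorphically to $D_n$. Every $b$-successor of $u$ of sort $\s{probe}$ lies over an entry state of $D_n$. By P2, $\Theta$ is false at $u$, as required.
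\end{proof}

\subsection{The complexity of validity}

\begin{theorem}\label{thm.main}
Let $\UU$ be a range and $\X$ a class of models. The set of formulas valid on $\X$ is $\Pi^1_1$-hard in each of the following cases:
\begin{enumerate}
\item $\X=\K$;
\item $\X\supseteq\Sf$, and $\UU$ preserves $\Sf$;
\item $\X\supseteq\Sf$, and all conditions in $\UU$ are basic modal.
\end{enumerate}
In case 3 this holds already for formulas with one occurrence of the quantifier.
\end{theorem}
\begin{proof}
Take the probe of Lemma~\ref{lem.probeK}, \ref{lem.probeS} or \ref{lem.probeM}, respectively. By Lemmas~\ref{lem.sound} and \ref{lem.complete}, $\neg\Phi$ is valid on $\X$ iff the tile system has no recurring tiling of $\Nat\times\Int$. In case 3, $\theta$ contains no quantifier.
\end{proof}

The reduction depends only on the case, and not otherwise on $\UU$. Case 3 includes the classes $\K45$ and $\mathcal{KD}45$. For the standard ranges the bound is exact.

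\begin{corollary}\label{cor.main}
For $\X\in\{\K,\Sf\}$ and every standard range for $\X$, validity on $\X$ is $\Pi^1_1$-complete. In particular, arbitrary action model logic and arbitrary arrow update model logic with common knowledge are undecidable and have no recursive axiomatization.
\end{corollary}
\begin{proof}
Only the upper bound remains. Each standard range is a decidable set. Indeed, a failure of $U$ to preserve $\Sf$ is witnessed by at most three states in one $c$-class, for some agent $c$, and it depends only on which conditions of $U$ these states satisfy. So it reduces to finitely many satisfiability questions for $\Lck$ on $\Sf$.

The standard translation now maps every formula effectively to a computable formula of $L_{\omega_1\omega}$. The operators $C_B$ and $\every$ become computable conjunctions. For $[U,o]$ we use that $M*U$ is interpreted in finitely many copies of $M$ by the translations of the conditions. By the L\"owenheim--Skolem theorem for $L_{\omega_1\omega}$, a formula that is satisfiable in $\X$ has a countable model in $\X$. Truth of computable infinitary formulas in countable structures is uniformly $\Delta^1_1$ (see \cite{ak}). So satisfiability is $\Sigma^1_1$.
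\end{proof}

\section{Arbitrary updates versus refinements}\label{sec.ref}

Up to bisimilarity, a {\em refinement} of $(M,s)$ is a pointed model with a homomorphism to $(M,s)$. Let $\phi^\succeq$ be the result of reading every quantifier in $\phi$ as a quantifier over all refinements in $\K$. The refinement quantifier can be effectively eliminated from the $\mu$-calculus \cite{rml}. The same holds for action model modalities \cite{vbi}, and hence for all our update modalities, by the translation into multi-pointed action models in \cite{kr,aus}. So $\phi^\succeq$ is effectively equivalent to a formula of the $\mu$-calculus, and its validity is decidable.

Theorem~\ref{thm.main} thus shows that quantifiers which are interchangeable in basic modal logic come far apart with common knowledge. The difference arises only on infinite models.

\begin{proposition}\label{prop.fin}
Let the range be full for $\K$. Then $\phi$ and $\phi^\succeq$ are equivalent on finite models. Validity on the class of finite models is decidable.
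\end{proposition}
\begin{proof}
We use induction on $\phi$. Updates preserve finiteness, so only the case $\some\psi$ needs attention. The result of an update is a refinement, which gives one direction.

For the other, let $M$ be finite and suppose that a refinement of $(M,s)$ satisfies $\psi^\succeq$. Introduce a fresh atom as a name for each state of $M$. A formula of $\Lck$ can say that the current state is named $s$, and that on the generated submodel the names define a map to $M$ that preserves arrows and respects the atoms of $\psi$. Its conjunction with $\psi^\succeq$ is satisfiable. By the finite model property of the $\mu$-calculus \cite{kozen}, it holds in a finite point-generated model $(N,u)$. After resetting the atoms not in $\psi$, we have a homomorphism $h:N\to M$ with $h(u)=s$. By induction, $N,u\models\psi$.

As in \cite{vdf}, turn the frame of $N$ into an action model $E$. Let $\pre(v)$ be a basic modal formula that holds in $M$ exactly at the states bisimilar to $h(v)$. The second projection is a bisimulation between $M*E$ and $N$. So $M,s\models\dia{E,u}\psi$, and hence $M,s\models\some\psi$.

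By the finite model property again, $\phi$ is valid on finite models iff $\phi^\succeq$ is valid.
\end{proof}

\section{Conclusions and further research}

\paragraph*{Conclusions}
Goals of epistemic logic with common knowledge can be synthesized on $\K$ and on $\Sf$, using fixpoint conditions. But on these classes synthesis cannot be internalized in any update language with common knowledge, and quantification over finite updates is $\Pi^1_1$-hard however the conditions are chosen. The refinement quantifier, which also allows infinite updates, keeps the logic decidable on $\K$.

\paragraph*{Further research on belief}
For $\K45$ and $\mathcal{KD}45$ we have proved hardness when the conditions are basic modal or the updates preserve $\Sf$. We do not know whether it holds for all ranges that preserve these classes, nor whether Corollary~\ref{cor.neg} extends to them.

\paragraph*{Further research on finiteness}
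Cases 1 and 2 of Theorem~\ref{thm.main} use that there are infinitely many atoms, as is assumed in \cite{aus}. Case 3 and Theorem~\ref{thm.neg} do not. We leave open whether this assumption can be dropped for arbitrary conditions. We also leave open whether validity on finite $\Sf$ models is decidable for $\Sf$-preserving updates. The proof of Proposition~\ref{prop.fin} does not transfer, since the goal $p\wedge\gamma$ of Lemma~\ref{lem.probeS} has only infinite $\Sf$ models.

\begin{thebibliography}{99}

\bibitem{ak} C.J.~Ash and J.F.~Knight. {\em Computable Structures and the Hyperarithmetical Hierarchy}. Elsevier, 2000.

\bibitem{apal} P.~Balbiani, A.~Baltag, H.~van Ditmarsch, A.~Herzig, T.~Hoshi, and T.~de Lima. `Knowable' as `known after an announcement'. {\em Review of Symbolic Logic}, 1(3):305--334, 2008.

\bibitem{bms} A.~Baltag, L.S.~Moss, and S.~Solecki. The logic of public announcements, common knowledge, and private suspicions. In {\em Proc.\ of 7th TARK}, pages 43--56, 1998.

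\bibitem{rml} L.~Bozzelli, H.~van Ditmarsch, T.~French, J.~Hales, and S.~Pinchinat. Refinement modal logic. {\em Information and Computation}, 239:303--339, 2014.

\bibitem{fhmv} R.~Fagin, J.Y.~Halpern, Y.~Moses, and M.Y.~Vardi. {\em Reasoning about Knowledge}. MIT Press, 1995.

\bibitem{fht} T.~French, J.~Hales, and E.~Tay. A composable language for action models. In {\em Advances in Modal Logic 10}, pages 197--216, 2014.

\bibitem{fvd} T.~French and H.~van Ditmarsch. Undecidability for arbitrary public announcement logic. In {\em Advances in Modal Logic 7}, pages 23--42, 2008.

\bibitem{gk} R.~Galimullin and L.B.~Kuijer. Satisfiability of arbitrary public announcement logic with common knowledge is $\Sigma^1_1$-hard. In {\em Proc.\ of 19th TARK}, 2023. arXiv:2307.05060.

\bibitem{hales} J.~Hales. Arbitrary action model logic and action model synthesis. In {\em Proc.\ of 28th LICS}, pages 253--262, 2013.

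\bibitem{harel} D.~Harel. Recurring dominoes: making the highly undecidable highly understandable. {\em Annals of Discrete Mathematics}, 24:51--72, 1985.

\bibitem{kr} B.~Kooi and B.~Renne. Generalized arrow update logic. In {\em Proc.\ of 13th TARK}, pages 205--211, 2011.

\bibitem{kozen} D.~Kozen. A finite model theorem for the propositional $\mu$-calculus. {\em Studia Logica}, 47:233--241, 1988.

\bibitem{kuijer} L.B.~Kuijer. Arbitrary arrow update logic with common knowledge is neither RE nor co-RE. In {\em Proc.\ of 16th TARK}, 2017. arXiv:1707.08754.

\bibitem{makinson} D.~Makinson. A normal modal calculus between T and S4 without the finite model property. {\em Journal of Symbolic Logic}, 34:35--38, 1969.

\bibitem{pratt} V.R.~Pratt. Models of program logics. In {\em Proc.\ of 20th FOCS}, pages 115--122, 1979.

\bibitem{streett} R.S.~Streett. Propositional dynamic logic of looping and converse is elementarily decidable. {\em Information and Control}, 54:121--141, 1982.

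\bibitem{vbi} J.~van Benthem and D.~Ikegami. Modal fixed-point logic and changing models. In {\em Pillars of Computer Science}, LNCS 4800, pages 146--165, 2008.

\bibitem{tba} H.~van Ditmarsch. To be announced. {\em Information and Computation}, 292, 2023. arXiv:2004.05802.

\bibitem{vdf} H.~van Ditmarsch and T.~French. Simulation and information: quantifying over epistemic events. In {\em Knowledge Representation for Agents and Multi-Agent Systems}, LNCS 5605, pages 51--65, 2009.

\bibitem{aus} H.~van Ditmarsch, W.~van der Hoek, B.~Kooi, and L.B.~Kuijer. Arrow update synthesis. {\em Information and Computation}, 275, 2020. arXiv:1802.00914.

\bibitem{aaul} H.~van Ditmarsch, W.~van der Hoek, and L.B.~Kuijer. The undecidability of arbitrary arrow update logic. {\em Theoretical Computer Science}, 693:1--12, 2017.

\end{thebibliography}

\end{document}
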